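\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[left=2.8cm,right=2.8cm,bottom=3.1cm,top=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\L}{\mathcal L}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Li}{Li}
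\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Sym}{Sym}

\title[Holomorphic and single valued polylogarithms]{Holomorphic and single valued polylogarithms on lifted Bloch groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification.} Primary 11G55. Secondary 19E15.}

\begin{document}

\begin{abstract}
For each $n\geq2$, Zickert constructed a holomorphic polylogarithm $\widehat\L_n$ and a lift $\widehat\Gamma(\C,n)$ of Goncharov's Bloch complex. He proved that on $H^1(\widehat\Gamma(\C,n))$ Zagier's single valued polylogarithm $\L_n$ is the real or imaginary part of $\widehat\L_n$, according to the parity of $n$. We give a short proof. The formula comparing the two functions, with all of its coefficients, is the real part of one identity of power series. Since $\L_n$ is single valued, the same formula removes the need to compute the effect of a change of log branches. In a supplement we compute that effect by Taylor's formula, and correct the side conditions under which $\widehat\L_n$ itself vanishes on the defining relations.
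\end{abstract}
\maketitle

\section{Introduction}
Let $\Li_n$ be the principal branch of the polylogarithm $\sum_{k\geq1}z^k/k^n$. For $n\geq2$, Zagier~\cite{Zagier} removed its monodromy by forming
\begin{equation}\label{eq:Ln}
\L_n(z)=\mathfrak R_n\Big(\sum_{s=0}^{n-1}\frac{B_s}{s!}(2\log|z|)^s\Li_{n-s}(z)\Big),\qquad \sum_{s\geq0}\frac{B_s}{s!}x^s=\frac{x}{e^x-1}.
\end{equation}
Here $\mathfrak R_n=\Real$ for odd $n$ and $\mathfrak R_n=\Imag$ for even $n$. The price is that $\L_n$ is not holomorphic. Zickert~\cite{Zickert} keeps holomorphy by passing to the abelian cover
\[
r\colon\widehat\C=\big\{(u,v)\in\C^2\bigm| e^u+e^v=1\big\}\to\C\setminus\{0,1\},\qquad (u,v)\mapsto e^u,
\]
on which he defines a function $\widehat\L_n$ with values in $\C/\Lambda_n$, where $\Lambda_n=\frac{(2\pi i)^n}{(n-1)!}\Z$.

\begin{notation}
A function on a set $X$ is extended additively to the free abelian group $\Z[X]$. Tensor and exterior products are over $\Z$, and $\wedge^2A$ is $A\otimes A$ modulo the elements $a\otimes b+b\otimes a$. We put $\det(u\wedge v)=\Imag(\bar uv)$ for $u,v\in\C$. Numbered references to~\cite{Zickert} are to the arXiv version.
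\end{notation}

\subsection{The comparison theorem}
Zickert lifts Goncharov's Bloch groups~\cite{Goncharov} to groups $\widehat\B_n=\Z[\widehat\C]/\widetilde R_n$, which we recall in Section~\ref{sec:Bloch}. They form complexes $\widehat\Gamma(\C,n)$, and $H^1(\widehat\Gamma(\C,n))$ is the kernel of the map $\delta$ given on $\widehat\B_n$ by
\begin{equation}\label{eq:delta}
\delta[(u,v)]=\begin{cases}u\wedge v\in\wedge^2\C&\text{if }n=2,\\ [(u,v)]\otimes u\in\widehat\B_{n-1}\otimes\C&\text{if }n>2.\end{cases}
\end{equation}
Our purpose is to give a simple proof of his main result.

\begin{theorem}[{\cite[Thm.~4.7]{Zickert}; proof in Section~\ref{sec:Proof}}]\label{thm:Main}
For every $n\geq2$ the functions $\mathfrak R_n\circ\widehat\L_n$ and $\L_n\circ r$ descend to $\widehat\B_n$, and
\[
\mathfrak R_n(\widehat\L_n(\beta))=\L_n(r(\beta))\qquad\text{for all }\beta\in H^1(\widehat\Gamma(\C,n)).
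\]
\end{theorem}

\subsection{Earlier work}
For $n=2$ the function and the group go back to Neumann~\cite{Neumann}, and the comparison to Dupont and Zickert~\cite[Prop.~4.6]{DupontZickert}. In every weight, Zagier and Gangl~\cite[\S4]{ZagierGangl} lifted $\L_n$ to an enhanced polylogarithm on the Bloch group, with values in $\C/(2\pi i)^n\Q$.

The only proof of Theorem~\ref{thm:Main} that we know of is the original one, which rests on two long computations. One determines how $\widehat\L_n$ changes with the log branches, in order to show that it descends to $\widehat\B_n$ \cite[\S5]{Zickert}. The other verifies a formula for $\mathfrak R_n\circ\widehat\L_n-\L_n\circ r$ one coefficient at a time, using identities for binomial coefficients and Bernoulli numbers \cite[\S6]{Zickert}.

The tools used here are familiar. Treating all weights at once is standard in the Hodge theoretic description of $\L_n$ by Beilinson and Deligne~\cite{BeilinsonDeligne}. Our series~\eqref{eq:Series} is the first column, in depth one, of the lifted variation matrix of Greenberg, Kaufman, Li and Zickert~\cite{GKLZ}. A formula similar in spirit to~\eqref{eq:Comparison} relates $\L_n$ to Brown's single valued polylogarithm \cite[\S3.2]{CDG}. The induction on the weight in Section~\ref{sec:Proof} follows the pattern of Zagier's treatment of functional equations~\cite{Zagier}.

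\subsection{Summary of results}
In Section~\ref{sec:Def} we replace the second computation by sorting the terms of the series $(e^{ix}-e^y)/(ix-y)$ into three groups. After recalling the relations in Section~\ref{sec:Bloch}, we show in Section~\ref{sec:Proof} that the first computation is unnecessary. Along a relation, $\mathfrak R_n\circ\widehat\L_n$ is locally constant and $\L_n\circ r$ is independent of the log branches. The comparison formula shows that they are equal there, so each has both properties.

No result of~\cite{Zickert} is assumed. We use three standard facts.
\begin{enumerate}
\item[(F1)] $\Li_n$ is holomorphic off $[1,\infty)$, and its continuation across $(1,\infty)$ differs from it by $\pm2\pi i\Log(z)^{n-1}/(n-1)!$, where $\Log$ is the principal logarithm (see e.g.~\cite{Hain}).
\item[(F2)] For $n\geq2$, $\L_n$ is continuous on $P^1_\C$ and $\L_n(0)=0$ \cite{Zagier}.
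\item[(F3)] A non-empty Zariski open subset of an irreducible complex variety is connected and dense in the classical topology \cite[(2.33), (4.16)]{Mumford}.
\end{enumerate}

Section~\ref{sec:Torsion} is not needed for Theorem~\ref{thm:Main}. It concerns the finer assertion that $\widehat\L_n$ itself vanishes on $\widetilde R_n$ \cite[Thm.~4.6]{Zickert}. With the definitions read literally this fails by torsion, and we prove a corrected version. We do not discuss other fields, or the regulator on $H_5(\mathrm{SL}(3,\C))$ constructed in \cite[\S7]{Zickert}.

\section{Definition and basic properties of $\widehat\L_n$}\label{sec:Def}
\subsection{The generating series}
For $n\geq1$, $z\in\C\setminus\{0,1\}$ and arbitrary $u,v\in\C$, put
\begin{equation}\label{eq:Def}
L_n(z;u,v)=\sum_{s=0}^{n-1}\frac{(-u)^s}{s!}\Li_{n-s}(z)+\frac{(-u)^{n-1}v}{n!}.
\end{equation}
For $(u,v)\in\widehat\C$, let $\widehat\L_n(u,v)$ be the class of $L_n(e^u;u,v)$ in $\C/\Lambda_n$. This is the function of \cite[Thm.~2.2]{Zickert}. Indeed, the additional terms in the formula there add up to an integer multiple of $2\pi i(\Log z-u)^{n-1}/(n-1)!$, which lies in $\Lambda_n$.

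In terms of the formal series $\ell(t)=\sum_{n\geq1}\Li_n(z)t^{n-1}$ and $L(t)=\sum_{n\geq1}L_n(z;u,v)t^{n-1}$, the definition reads
\begin{equation}\label{eq:Series}
L(t)=e^{-ut}\ell(t)+v\,\frac{1-e^{-ut}}{ut}.
\end{equation}

\begin{lemma}\label{lem:Derivative}
For $n\geq2$ the map $\widehat\L_n\colon\widehat\C\to\C/\Lambda_n$ is holomorphic, and
\[
d\widehat\L_n=(-1)^n\frac{n-1}{n!}u^{n-2}(u\,dv-v\,du).
\]
\end{lemma}
\begin{proof}
By (F1), the only jumps of $e^{-ut}\ell$ are by $\pm2\pi i\,e^{(\Log z-u)t}$, whose coefficient of $t^{n-1}$ is in $\Lambda_n$. From $d\ell=t\ell\,du-dv$ we get $d(e^{-ut}\ell)=-e^{-ut}dv$. Hence
$d\widehat\L_n=-\frac{(-u)^{n-1}}{(n-1)!}dv+d\big(\frac{(-u)^{n-1}v}{n!}\big)$, which is the stated form.
\end{proof}

Since $\mathfrak R_n$ kills $\Lambda_n$, we obtain a smooth function $\lambda_n=\mathfrak R_n\circ\widehat\L_n\colon\widehat\C\to\R$.

\subsection{Comparing $\widehat\L_n$ with $\L_n$}
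Let $\sigma_n=(-1)^{\lfloor(n-1)/2\rfloor}$, so that $\Real((-i)^{n-1}w)=\sigma_n\mathfrak R_n(w)$ for $w\in\C$. Define elements of $\Q[[x,y]]$ by
\[
G=\sum_{j,k\geq0}\frac{(-1)^kx^{2k}y^j}{(2k+j+2)!},\qquad C=\frac{x}{\sin x}\,e^y,\qquad D=\frac{x}{\sin x}\,G,
\]
and write $C_s$ and $D_s$ for the homogeneous parts of degree $s$.

\begin{theorem}[{\cite[Thm.~2.10]{Zickert}}]\label{thm:Comparison}
Let $n\geq2$ and $(u,v)\in\widehat\C$, and write $z=e^u$ and $u=a+ib$ with $a,b\in\R$. Then
\begin{equation}\label{eq:Comparison}
\sigma_n\L_n(z)=\sum_{s=0}^{n-2}C_s(a,b)\,\sigma_{n-s}\lambda_{n-s}(u,v)+D_{n-2}(a,b)\det(u\wedge v).
\end{equation}
\end{theorem}
\begin{proof}
We have
\begin{equation}\label{eq:Split}
\frac{e^{ix}-e^y}{ix-y}=\sum_{j,k\geq0}\frac{(ix)^ky^j}{(j+k+1)!}=\frac{\sin x}{x}+yG+ixG,
\end{equation}
where the three summands collect the terms with $k$ even and $j=0$, with $k$ even and $j>0$, and with $k$ odd. Replace $t$ by $-it$ in~\eqref{eq:Series} and multiply by $e^{bt}$. Since $iu=ia-b$ and $i\bar u=b+ia$, equation~\eqref{eq:Split} with $(x,y)=(at,bt)$ gives
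\[
e^{bt}L(-it)=e^{iat}\ell(-it)+v\,\frac{\sin at}{at}+i\bar uv\,t\,G(at,bt).
\]
Multiplying by $at/\sin at$ and rearranging, we find
\[
\frac{-2iat}{e^{-2iat}-1}\,\ell(-it)=C(at,bt)L(-it)-i\bar uv\,t\,D(at,bt)-v.
\]
Take the real part of the coefficient of $t^{n-1}$. On the left we get $\sigma_n\L_n(z)$, by~\eqref{eq:Ln}. On the right we get the right-hand side of~\eqref{eq:Comparison}; the term $s=n-1$ is absent because $\Real L_1=\Real(\Li_1(z)+v)=0$.
\end{proof}

Note that $C_0=1$. For example,
\begin{equation}\label{eq:Low}
\lambda_2-\L_2\circ r=-\tfrac12\det(u\wedge v),\qquad \lambda_3-\L_3\circ r=b\,\lambda_2+\tfrac16 b\det(u\wedge v).
\end{equation}

\begin{remark}
Up to sign, the coefficients of $x^iy^j$ in $C$ and $D$ are the numbers $c_{i,j}$ and $d_{i,j}$ of \cite[\S6]{Zickert}. The proof used only that $\Real u=\log|z|$ and $\Real v=\log|1-z|$. It therefore applies equally to Zickert's disconnected cover $\{\pm e^u\pm e^v=1\}$, on which his function differs from $L_n(z;u,v)$ by an element of $(\pi i)^n\Q\subset\ker\mathfrak R_n$.
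\end{remark}

\section{The lifted Bloch groups}\label{sec:Bloch}
The definitions in this section are those of \cite[\S\S3--4]{Zickert} for the field $\C$.

\subsection{Differential relations}
For some $N$, let $V$ be the group of integral linear forms in $x_1,\dots,x_N$, and consider a finite formal sum
\[
\alpha=\sum_kc_k[(u_k,v_k)],\qquad c_k\in\Z,\quad u_k,v_k\in V.
\]
Write $e^x=(e^{x_1},\dots,e^{x_N})$, and define Laurent monomials $z_k,w_k$ by $z_k(e^x)=e^{u_k(x)}$ and $w_k(e^x)=e^{v_k(x)}$. The equations $z_k+w_k=1$ cut out a subscheme $X_\alpha$ of $(\C^*)^N$. It depends only on the pairs $(u_k,v_k)$, and we allow $c_k=0$.

By a \emph{component} we mean the set $Y$ of smooth points of $X_\alpha$ lying on one irreducible component. It is a connected complex manifold by (F3). The \emph{log-points} over $Y$ are the points of its covering space $\widetilde Y=\{x\in\C^N\mid e^x\in Y\}$. Each log-point gives an element
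\[
\alpha(x)=\sum_kc_k[(u_k(x),v_k(x))]\in\Z[\widehat\C].
\]
One calls $\alpha$ a \emph{differential $\widehat\L_n$ relation} if $\sum_kc_ku_k^{n-2}(u_kdv_k-v_kdu_k)=0$ on $\C^N$. In that case $\widehat\L_n(\alpha(x))$ is locally constant on $\widetilde Y$ by Lemma~\ref{lem:Derivative}. The \emph{projections} of $\alpha$ are
\[
\pi_j\alpha=\sum_kc_k\frac{\partial u_k}{\partial x_j}[(u_k,v_k)],\qquad \pi_J\alpha=\pi_{j_1}\cdots\pi_{j_s}\alpha\quad\text{for }J=(j_1,\dots,j_s),\ |J|=s.
\]

\begin{lemma}\label{lem:Omega}
The element $\alpha$ is a differential $\widehat\L_n$ relation if and only if the 2-form $\Omega_n(\alpha)=\sum_kc_ku_k^{n-2}du_k\wedge dv_k$ is zero. If so, and $n>2$, each $\pi_j\alpha$ is a differential $\widehat\L_{n-1}$ relation.
\end{lemma}
\begin{proof}
The defining 1-form has exterior derivative $n\Omega_n(\alpha)$, and it is the contraction of $\Omega_n(\alpha)$ with $\sum_jx_j\partial/\partial x_j$. The derivative of $\Omega_n(\alpha)$ with respect to $x_j$ is $(n-2)\Omega_{n-1}(\pi_j\alpha)$.
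\end{proof}

\subsection{The groups $\widetilde R_n$}
The definition is by induction on $n\geq2$. A log-point $x^0$ \emph{kills the lower levels} of a differential $\widehat\L_n$ relation $\alpha$ if
\[
(\pi_J\alpha)(x^0)\in\widetilde R_{n-|J|}\qquad\text{whenever }1\leq|J|\leq n-2.
\]
For $n>2$ it then also kills the lower levels of each $\pi_j\alpha$. A point $q$ in the closure of $Y$ in $\C^N$ is \emph{zero-degenerate} if each $z_k|_Y$ has a limit $z_k(q)\in P^1_\C$ at $q$ and $\sum_kc_k[z_k(q)]$ is a multiple of $[0]$.

\begin{definition}\label{def:R}
Let $\alpha$ be a differential $\widehat\L_n$ relation with proper ambiguity, let $Y$ be a component, and let $x^0,x\in\widetilde Y$, where $x^0$ kills the lower levels of $\alpha$. The group $\widetilde R_n$ is generated by all elements
\begin{enumerate}
\item[(R1)] $\alpha(x)-\alpha(x^0)$;
\item[(R2)] $\alpha(x)$, provided that the closure of $Y$ has a zero-degenerate point with a permissible lift.
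\end{enumerate}
\end{definition}

Two side conditions remain to be explained, although the argument of Section~\ref{sec:Proof} uses neither. Put $Q_\alpha=\sum_kc_ku_k^{n-1}v_k$. Then $\alpha$ has \emph{proper ambiguity} if $n$ divides $Q_\alpha(e_j)$ for each standard basis vector $e_j$, and $\sum_kc_k(u_k\wedge v_k)\otimes u_k^{n-2}=0$ in $\wedge^2V\otimes\Sym^{n-2}V$. By Lemma~\ref{lem:Omega} twice this tensor always vanishes, so $2n\alpha$ always has proper ambiguity. A \emph{lift} $\widetilde q$ of $q$ assigns a logarithm to each non-zero coordinate and a symbol $\log0$ to the others. It is \emph{permissible} if $v_k(\widetilde q)=0$ when $z_k(q)=0$, and $u_k(\widetilde q)=0$ when $z_k(q)=1$.

\begin{remark}
In \cite[Def.~4.2]{Zickert} the hypothesis on $x^0$ is printed only for (R1), but the proofs there use it for both types. Without it $\lambda_3$ would not be defined on $\widehat\B_3$. For instance, $q=(e^{\pi i/3},e^{\pi i/3})$ is zero-degenerate for $\alpha=6[(x_1,-x_1)]-6[(x_2,-x_2)]$, while~\eqref{eq:Low} gives $\lambda_3(\alpha(7\pi i/3,\pi i/3))=12\pi\L_2(e^{\pi i/3})\neq0$.
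\end{remark}

\begin{lemma}
The map~\eqref{eq:delta} is well defined on $\widehat\B_n=\Z[\widehat\C]/\widetilde R_n$.
\end{lemma}
\begin{proof}
We show that $\delta(\alpha(x))=0$ for $\alpha$ and $x$ as in Definition~\ref{def:R}. For $n=2$ this follows from $\sum_kc_ku_k\wedge v_k=0$. For $n>2$ we have $\delta(\alpha(x))=\sum_j(\pi_j\alpha)(x)\otimes x_j$. Since $(\pi_j\alpha)(x^0)\in\widetilde R_{n-1}$, relation (R1) for $2(n-1)\pi_j\alpha$ shows that $(\pi_j\alpha)(x)$ is torsion in $\widehat\B_{n-1}$. As $\C$ is divisible, each summand is zero.
\end{proof}

\section{Proof of Theorem~\ref{thm:Main}}\label{sec:Proof}
Define real vector spaces $\I_n\subset\F_n$ of functions on $\widehat\C$ by
\[
\I_2=\R\det(u\wedge v),\qquad \F_n=\R\lambda_n+\I_n,\qquad \I_{n+1}=\Real(u)\F_n+\Imag(u)\F_n.
\]
All that we need from Theorem~\ref{thm:Comparison} is that
\begin{equation}\label{eq:Key}
\lambda_n-\L_n\circ r\in\I_n.
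\end{equation}

\begin{proposition}\label{prop:Vanish}
Let $n\geq2$ and $f\in\F_n$.
\begin{enumerate}
\item[(a)] If $\alpha$ is a differential $\widehat\L_n$ relation and some $x^0\in\widetilde Y$ kills its lower levels, then $f(\alpha(x))$ is constant on $\widetilde Y$.
\item[(b)] The function $f$ vanishes on $\widetilde R_n$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $n$. Let $\alpha$ be as in (a) and let $x\in\widetilde Y$. We claim that every function in $\I_n$ vanishes on $\alpha(x)$. For $n=2$, the value of $\det(u\wedge v)$ on $\alpha(x)$ is the value of the 2-form $\Omega_2(\alpha)=0$ on the pair $(\Real x,\Imag x)$. For $n>2$ and $g\in\F_{n-1}$, parts (a) and (b) in weight $n-1$ give $g((\pi_j\alpha)(x))=g((\pi_j\alpha)(x^0))=0$. Hence
\[
\big(\Real(u)g\big)(\alpha(x))=\sum_j\Real(x_j)\,g\big((\pi_j\alpha)(x)\big)=0,
\]
and likewise for $\Imag(u)g$. This proves the claim, so only $f=\lambda_n$ remains to be considered.

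By the claim and~\eqref{eq:Key},
\[
\lambda_n(\alpha(x))=\sum_kc_k\L_n(z_k(e^x))\qquad\text{for all }x\in\widetilde Y.
\]
The left side is locally constant on $\widetilde Y$, and the right side depends only on $e^x\in Y$. Since $Y$ is connected, both sides are constant. This proves (a), and shows that $\lambda_n$ kills (R1). For (R2), let $e^x$ tend to the zero-degenerate point $q$. By (F2) the constant is $\sum_kc_k\L_n(z_k(q))$, a multiple of $\L_n(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
By~\eqref{eq:Key} both $\lambda_n$ and $\L_n\circ r$ lie in $\F_n$, so they descend to $\widehat\B_n$. It suffices to show that their difference factors through $\delta$. For $n=2$ it is $-\frac12\det\circ\,\delta$. For $n>2$ it is $\Real(u)g+\Imag(u)h$ with $g,h\in\F_{n-1}$. By Proposition~\ref{prop:Vanish}(b) there is a homomorphism
\[
\widehat\B_{n-1}\otimes\C\to\R,\qquad \gamma\otimes y\mapsto g(\gamma)\Real(y)+h(\gamma)\Imag(y),
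\]
and its composition with $\delta$ is the difference.
\end{proof}

\section{The values of $\widehat\L_n$ on relations}\label{sec:Torsion}
We finish with the part of $\widehat\L_n$ that $\mathfrak R_n$ does not see.

\subsection{Changing the log branches}
\begin{lemma}\label{lem:Taylor}
Let $\alpha$ be a differential $\widehat\L_n$ relation, and let $x$ be a log-point such that $\widehat\L_{n-|J|}((\pi_J\alpha)(x))=0$ for $1\leq|J|\leq n-2$. Then for all $m\in\Z^N$,
\[
\widehat\L_n(\alpha(x+2\pi im))-\widehat\L_n(\alpha(x))=(-1)^{n-1}\frac{(2\pi i)^n}{n!}Q_\alpha(m)\quad\text{in }\C/\Lambda_n.
\]
\end{lemma}
\begin{proof}
For \emph{fixed} $z$ and $l\geq2$, the polynomial $L_l(z;u,v)$ in $u$ and $v$ has differential
\[
-L_{l-1}\,du-\frac{(-1)^l}{l!}u^{l-2}(u\,dv-v\,du).
\]
For $0\leq s\leq n-1$ consider the polynomial
\[
f_s(\tau)=\sum_kc_ku_k(m)^sL_{n-s}\big(e^{u_k(x)};u_k(x+\tau m),v_k(x+\tau m)\big).
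\]
The element $\sum_kc_ku_k(m)^s[(u_k,v_k)]$ is an integral combination of the $\pi_J\alpha$ with $|J|=s$. For $s\leq n-2$ it is thus a differential $\widehat\L_{n-s}$ relation, and so $f_s'=-f_{s+1}$. Also $f_{n-1}'=Q_\alpha(m)$, as $L_1=\Li_1(z)+v$. Taylor's formula now gives
\[
f_0(2\pi i)-f_0(0)=\sum_{s=1}^{n-1}\frac{(-2\pi i)^s}{s!}f_s(0)+(-1)^{n-1}\frac{(2\pi i)^n}{n!}Q_\alpha(m).
\]
Here $f_s(0)\in\Lambda_{n-s}$, by hypothesis if $s\leq n-2$, and because $L_1\in2\pi i\Z$ on $\widehat\C$ if $s=n-1$. Since $\frac{(2\pi i)^s}{s!}\Lambda_{n-s}=\binom{n-1}{s}\Lambda_n$, the sum over $s$ lies in $\Lambda_n$.
\end{proof}

Let $\widetilde R_n'\subset\widetilde R_n$ be the groups obtained by adding the following requirements to Definition~\ref{def:R} in every weight.
\begin{enumerate}
\item[(A)] $n$ divides $Q_\alpha(m)$ for all $m\in\Z^N$.
\item[(B)] In (R2), no vanishing coordinate of $q$ has a negative exponent in any $z_k$ or $w_k$, and the terms $c_k[(u_k(\widetilde q),v_k(\widetilde q))]$ with $z_k(q)\neq0,1$ add up to zero in $\Z[\widehat\C]$.
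\end{enumerate}

\begin{theorem}[{cf.~\cite[Thm.~4.6]{Zickert}}]\label{thm:Torsion}
The map $\widehat\L_n\colon\Z[\widehat\C]\to\C/\Lambda_n$ vanishes on $\widetilde R_n'$.
\end{theorem}
\begin{proof}
By induction on $n$, Lemma~\ref{lem:Taylor} applies at $x^0$. By (A), the locally constant function $\widehat\L_n(\alpha(x))$ is constant on the fiber $x^0+2\pi i\Z^N$. This fiber meets every connected component of $\widetilde Y$, so the function is constant, and $\widehat\L_n$ kills (R1).

For (R2), take a sequence of log-points $x$ with bounded imaginary parts such that $e^x\to q$, and $x_j\to\widetilde q_j$ whenever $q_j\neq0$. If $z_k(q)=0$, then $v_k\to0$, so $v_k=O(z_k)$ and $u_k=O(\log|z_k|)$, and~\eqref{eq:Def} tends to $0$. If $z_k(q)=1$, then similarly $u_k=O(w_k)$, while $v_k$ and $\Li_1(z_k)$ are $O(\log|w_k|)$, and~\eqref{eq:Def} tends to $\zeta(n)$. The coefficients of these terms add up to zero because $q$ is zero-degenerate. The other terms converge in $\widehat\C$, and their limits cancel by (B).
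\end{proof}

\subsection{The role of the extra requirements}
By Lemma~\ref{lem:Taylor}, condition (A) is necessary as well as sufficient for independence of the log branches. It follows from proper ambiguity when $n$ is prime: the identity $dQ_\alpha=n\sum_kc_ku_k^{n-1}dv_k$ then gives $Q_\alpha\equiv\sum_jQ_\alpha(e_j)x_j^n\pmod n$. It also follows if the hypothesis of Lemma~\ref{lem:Taylor} holds at every point of the fiber, since one may then change one logarithm at a time, as in \cite[\S5]{Zickert}. In general it does not.

\begin{example}
Let $n=6$, and name the coordinates $\xi,\eta,\theta,y_1,\dots,y_6$. For $\mu\in V$ put
\[
A(\mu)=\sum_{h=1}^6(-1)^{h-1}\binom6h\Big([(h\theta+\mu,y_h+\mu)]-[(h\theta+\mu,y_h)]\Big).
\]
Since $\sum_{h=1}^6(-1)^{h-1}\binom6hP(h)=P(0)$ for polynomials $P$ of degree at most $5$, we have $\Omega_6(A(\mu))=0$ and $Q_{A(\mu)}=\mu^6$. Thus $\alpha=2(A(\xi+\eta)-A(\xi)-A(\eta))$ is a differential $\widehat\L_6$ relation with proper ambiguity. Its scheme is the smooth curve $e^\xi=e^\eta=1$, $e^{y_h}=1-e^{h\theta}$. At a log-point $x^0$ with $\xi=\eta=0$, every $(\pi_J\alpha)(x^0)$ is zero. Adding $2\pi i$ to both $\xi$ and $\eta$ gives a relation (R1) on which $\widehat\L_6$ takes the value $-124(2\pi i)^6/6!\notin\Lambda_6$.
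\end{example}

Condition (B) describes the degenerations to which the limit argument of \cite[Lemma~2.12]{Zickert} applies, and it holds for the five term and 31 term relations considered there. We do not claim that its first half is necessary, but its second half cannot be dropped.

\begin{example}
Let $n=2$ and $\alpha=[(x_1,x_2+2x_1)]-[(x_1,x_2)]$. This is a differential relation with proper ambiguity, and $q=(-1,2)\in X_\alpha$ is zero-degenerate, with every lift permissible. Yet $\widehat\L_2(\alpha(\pi i,\log2))=\pi^2\notin\Lambda_2$.
\end{example}

Neither example affects Theorem~\ref{thm:Main}, which was proved for the full groups $\widetilde R_n$.

\end{document}
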